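\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\def\F{\mathbb F}
\def\E{\mathbb E}
\def\ee{\varepsilon}
\def\wt{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Almost All Balog-Szemer\'edi-Gowers Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shao proved that if $|A|=|B|=N$ and almost all pairs in $A\times B$ have their sum in a set of size $O(N)$, then one can delete $o(N)$ elements from $A$ and $B$ so that only $o(N)$ sums remain outside that set. We give a short, self-contained proof, which includes the polynomial bound in vector spaces over $\F_p$. We do not quote a removal lemma, a regularity lemma, Freiman's theorem or the Pl\"unnecke-Ruzsa inequalities, and we use no Fourier analysis. For general abelian groups the argument compares two members of one random decreasing sequence of subsets of $B$.
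\end{abstract}

\maketitle

\section{Introduction}

Given finite subsets $A,B$ of an abelian group $G$ and a set of pairs $\Gamma\subset A\times B$, write
\[ A+_\Gamma B=\{a+b\colon (a,b)\in\Gamma\}. \]
Suppose that $|A|=|B|=N$ and $|A+_\Gamma B|=O(N)$. If $\Gamma$ has positive density, then the Balog-Szemer\'edi-Gowers theorem~\cite{BS94,Gow98} finds dense subsets of $A$ and $B$ whose full sumset has size $O(N)$. Shao~\cite[Theorem 1.1]{Sha19} showed that if the density of $\Gamma$ is close to $1$, then almost nothing need be lost, either in the subsets or in their sumset.

\begin{theorem}[Shao]\label{thm:main}
For every $K\ge1$ and $\ee\in(0,1/2)$ there is $\delta>0$ with the following property. Suppose that $A,B$ are $N$-element subsets of an abelian group $G$, and that $\Gamma\subset A\times B$ satisfies $|\Gamma|\ge(1-\delta)N^2$ and $|A+_\Gamma B|\le KN$. Then there are $A'\subset A$ and $B'\subset B$, each of size at least $(1-\ee)N$, with
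\[ |(A'+B')\setminus(A+_\Gamma B)|\le\ee N, \quad\text{and hence}\quad |A'+B'|\le|A+_\Gamma B|+\ee N. \]
If $G$ is a vector space over $\F_p$, then $\delta=(\ee/K)^{O_p(1)}$ is admissible.
\end{theorem}

Shao derives this from Green's arithmetic removal lemma~\cite{Gre05}. To reach the dense setting of that lemma he uses estimates for iterated sumsets and a modelling theorem of Green and Ruzsa~\cite{GR07}, which rests on Freiman's theorem. He notes that one may instead go through the triangle removal lemma for graphs, as in~\cite{KSV09}. His polynomial bound uses a second modelling theorem and the removal lemma of Fox and Lov\'asz~\cite{FL17}. The later variants that we know of~\cite{BLT22,Lee25,AR26} also rely on a removal lemma, directly or through Shao's argument.

Our aim is to prove all of Theorem~\ref{thm:main} from first principles. The only result we quote is Pinsker's inequality. Passing to a maximal matching reduces the theorem to a counting statement with a single parameter, Proposition~\ref{prop:matching}, which we prove directly in the ambient group. Only the set $B$ is partitioned, and it is partitioned at random. No notion of regularity has to be defined, and the place of a counting lemma is taken by the trivial inequality~\eqref{eq:count}. The resulting bound for $1/\delta$ is a tower of twos of height $O(\log(K/\ee))$, the same shape as one gets from Fox's bound~\cite{Fox11} for graph removal.

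Several of the ideas are borrowed. Entropy was used as a potential for removal problems by Fox~\cite{Fox11}, and Hatami, Sachdeva and Tulsiani~\cite{HST16} gave a Fourier-analytic version of his proof in $\F_2^r$. Moshkovitz and Shapira~\cite{MS16} combined this potential with Pinsker's inequality and iterated weak regularity. These are the closest relatives of Section~\ref{sec:general}. The sampling in Lemma~\ref{lem:upper} is that of Croot and Sisask~\cite{CS10}, and partitions generated by random samples appear in work of Tao~\cite{Tao07} and Ishigami~\cite{Ish06}. For the polynomial bound, Section~\ref{sec:poly} keeps the strategy of Fox and Lov\'asz but shortens it. Random affine maps remove their reduction to general position, and a concave potential replaces their dyadic deletion argument. A random projection does the job of the modelling theorem.

\subsection*{Notation}
We write $\mu_X$ for the uniform probability measure on a finite nonempty set $X$. For finitely supported $f,g\colon G\to\mathbb R$ and $E\subset G$ we put
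\[ f(E)=\sum_{x\in E}f(x),\qquad \|f\|^2=\sum_x f(x)^2,\qquad (f*g)(x)=\sum_y f(y)g(x-y). \]
Logarithms are natural.

\section{Preliminaries}

\subsection{Entropy}

The entropy of a finitely supported probability measure $\alpha$ is $H(\alpha)=-\sum_x\alpha(x)\log\alpha(x)$. It is at least $\log n$ if $\alpha\le1/n$ pointwise, and at most $\log m$ if $\alpha$ is supported on $m$ points. Pinsker's inequality (see~\cite[Lemma 11.6.1]{CT06}) states that if the support of $\alpha$ lies in that of a probability measure $\alpha'$, then for every set $E$,
\begin{equation}\label{eq:pinsker}
D(\alpha\,\|\,\alpha'):=\sum_x\alpha(x)\log\frac{\alpha(x)}{\alpha'(x)}\ \ge\ 2\big(\alpha(E)-\alpha'(E)\big)^2.
\end{equation}

\subsection{Isolated triangles}

This subsection is needed only for the polynomial bound. A \emph{triangle} of $(X,Y,W)$ is a triple $(x,y,w)\in X\times Y\times W$ with $x+y=w$. Two triangles \emph{meet} if they agree in some coordinate, and a triangle is \emph{isolated} if it meets no other. The next lemma is the tricoloured form~\cite{BCC17} of the cap set bound~\cite{CLP17,EG17}. We include the known proof.

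\begin{lemma}\label{lem:isolated}
For each prime $p$ there is $\gamma\in(0,1)$ such that, for all $d\ge0$ and $X,Y,W\subset\F_p^d$, at most $3p^{(1-\gamma)d}$ triangles of $(X,Y,W)$ are isolated.
\end{lemma}

\begin{proof}
Identify functions $\F_p^d\to\F_p$ with polynomials in which all exponents are less than $p$. Put $\Delta=(p-1)d/3$, and let $R$ be the number of such monomials of degree at most $\Delta$. For $0<\lambda\le1$ we have $R\le g(\lambda)^d$, where $g(\lambda)=\sum_{j=0}^{p-1}\lambda^{j-(p-1)/3}$. Since $g(1)=p$ and $g'(1)>0$, taking $\lambda$ slightly below $1$ gives $R\le p^{(1-\gamma)d}$ for some $\gamma=\gamma(p)\in(0,1)$.

Let $(x_i,y_i,w_i)$, $1\le i\le s$, be the isolated triangles. Replacing each exponent $j$ by $p-1-j$ shows that at most $R$ monomials have degree greater than $2\Delta$. So the polynomials of degree at most $2\Delta$ that vanish outside $\{w_1,\dots,w_s\}$ form a space of dimension at least $s-R$. By row reduction, one of them, say $F$, is nonzero at $s-R$ or more points. Isolation implies that $x_i+y_j\notin\{w_1,\dots,w_s\}$ when $i\ne j$. Hence the matrix $(F(x_i+y_j))_{i,j}$ is diagonal, of rank at least $s-R$. On the other hand, each monomial of $F(x+y)$ has degree at most $\Delta$ in $x$ or in $y$, so the matrix is a sum of $2R$ matrices of rank at most one. Thus $s\le3R$.
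\end{proof}

\subsection{A first bound on the sumset}

We begin, as Shao does in~\cite[Lemma 2.7]{Sha19}, with the usual count of short paths.

\begin{lemma}\label{lem:paths}
Let $A,B,\Gamma$ be as in Theorem~\ref{thm:main}, with $\delta\le1/4$. There are $A_0\subset A$ and $B_0\subset B$, each of size at least $(1-4\delta)N$, with $|A_0+B_0|\le4K^3N$ and $|B_0-B_0|\le2K^2N$.
\end{lemma}

\begin{proof}
Regard $\Gamma$ as a bipartite graph, and put $C=A+_\Gamma B$. Let $A_0$ and $B_0$ consist of the vertices with at most $N/4$ non-neighbours on the other side. This discards at most $4\delta N$ vertices from each side. If $a\in A_0$ and $b\in B_0$, then at least $N^2/4$ pairs $(a',b')$ have $(a,b'),(a',b'),(a',b)\in\Gamma$. They give distinct representations
\[ a+b=(a+b')-(a'+b')+(a'+b) \]
by triples from $C$, so $|A_0+B_0|\le 4|C|^3/N^2$. Likewise, any $b,b'\in B_0$ have at least $N/2$ common neighbours $a$, and $b-b'=(a+b)-(a+b')$. So $|B_0-B_0|\le2|C|^2/N$.
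\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Call pairs $(a_1,b_1),\dots,(a_n,b_n)$ a \emph{matching} if the $a_i$ are distinct, the $b_i$ are distinct, and the sums $a_i+b_i$ are distinct.

\begin{proposition}\label{prop:matching}
Let $L\ge2$, and let $(a_i,b_i)_{1\le i\le n}$ be a matching in an abelian group $G$. Put $A=\{a_i\}$, $B=\{b_i\}$ and $Z=\{a_i+b_i\}$. If $|A+B|\le Ln$ and $|B-B|\le Ln$, then at least $c(L)n^2$ pairs $(a,b)\in A\times B$ have $a+b\in Z$. Here $c(L)\in(0,1]$ may be chosen so that
\begin{enumerate}
\item $1/c(L)$ is at most a tower of twos of height $O(\log L)$, for arbitrary $G$;
\item $c(L)=L^{-O_p(1)}$, if $G$ is a vector space over $\F_p$.
\end{enumerate}
\end{proposition}

The two parts are proved in Sections~\ref{sec:general} and~\ref{sec:poly}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $L=8K^3/\ee$ and $\delta=c(L)\ee^2/4$, so that $\delta\le\ee/8$. Take $A_0,B_0$ from Lemma~\ref{lem:paths}. Choose a maximal matching $(a_i,b_i)_{1\le i\le n}$ among the pairs in $A_0\times B_0$ whose sum is not in $A+_\Gamma B$, and let $Z$ be its set of sums.

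If $n>\ee N/2$, then $Ln>4K^3N$, so Proposition~\ref{prop:matching} applies to this matching. It gives more than $\delta N^2$ pairs with sum in $Z$. None of them lies in $\Gamma$, a contradiction. Hence $n\le\ee N/2$.

The sets $A'=A_0\setminus\{a_1,\dots,a_n\}$ and $B'=B_0\setminus\{b_1,\dots,b_n\}$ therefore have size at least $(1-\ee)N$, and maximality gives $A'+B'\subset(A+_\Gamma B)\cup Z$. In a vector space over $\F_p$, part (2) gives $\delta=(\ee/K)^{O_p(1)}$.
\end{proof}

\section{Arbitrary groups: Proof of Proposition~\ref{prop:matching}(1)}\label{sec:general}

Put $\rho=\mu_A*\mu_B$. We must show that $\rho(Z)\ge c(L)$.

Choose $q\in B$ and $y_1,y_2,\ldots\in A+B$ uniformly and independently at random, and write $\mathbf y=(y_1,y_2,\dots)$. For $k\ge0$ define
\[ P_k=\{v\in B\colon 1_{A+v}(y_s)=1_{A+q}(y_s)\text{ for all }1\le s\le k\}. \]
For fixed $\mathbf y$, this is the cell containing $q$ in a partition of $B$ into at most $2^k$ cells, and the partitions get finer as $k$ grows. In particular, given $\mathbf y$ and $P_k$, the point $q$ is uniform in $P_k$. Define
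\[ \alpha_k=\mu_A*\mu_{P_k},\qquad \beta_k=\mu_B*\mu_{-P_k},\qquad h_k=\E\big[H(\alpha_k)+H(\beta_k)\big]. \]
The measures $\alpha_k$ and $\beta_k$ are at most $1/n$ pointwise, and are supported on $A+B$ and $B-B$ respectively. Hence
\begin{equation}\label{eq:range}
2\log n\le h_k\le2\log n+2\log L.
\end{equation}
We estimate $\E(\alpha_\ell*\beta_\ell)(Z)$ from above and from below.

\begin{lemma}\label{lem:upper}
For every $\ell\ge1$ we have $\E(\alpha_\ell*\beta_\ell)(Z)\le\rho(Z)+\sqrt{L/\ell}$.
\end{lemma}

\begin{proof}
For $v\in B$ let $\rho_v=\mu_{A+v}*\mu_B$, which is the translate of $\rho$ by $v$, and let
\[ \wt\rho_v=\frac1\ell\sum_{s=1}^{\ell}\frac{|A+B|}{n}\,1_{A+v}(y_s)\,\mu_{y_s+B}. \]
This is the average of $\ell$ independent random functions, each with mean $\rho_v$ and mean square norm $|A+B|/n^2\le L/n$. Thus $\E\|\wt\rho_q-\rho_q\|^2\le L/(\ell n)$.

For fixed $\mathbf y$, the map $v\mapsto\wt\rho_v$ is constant on each cell of the $\ell$th partition. The best constant approximation in mean square to $v\mapsto\rho_v$ on $P_\ell$ is its average $\bar\rho=\rho*\mu_{P_\ell}$. So we also have $\E\|\bar\rho-\rho_q\|^2\le L/(\ell n)$.

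Since $\alpha_\ell*\beta_\ell=\bar\rho*\mu_{-P_\ell}$, the number $(\alpha_\ell*\beta_\ell)(Z)$ is the average of $\bar\rho(Z+v)$ over $v\in P_\ell$. Also $\rho(Z)=\rho_q(Z+q)$. By the Cauchy-Schwarz inequality,
\[ \E(\alpha_\ell*\beta_\ell)(Z)-\rho(Z)=\E\big[(\bar\rho-\rho_q)(Z+q)\big]\le\sqrt n\;\E\|\bar\rho-\rho_q\|\le\sqrt{L/\ell}. \qedhere \]
\end{proof}

\begin{lemma}\label{lem:lower}
If $k\le\ell$ and $h_k-h_\ell\le1/32$, then $\E(\alpha_\ell*\beta_\ell)(Z)\ge2^{-k-10}L^{-2}$.
\end{lemma}

\begin{proof}
Given $\mathbf y$ and $q$, choose $i\in\{1,\dots,n\}$ and $v\in P_k$ uniformly and independently. Then $a_i+v$ has conditional law $\alpha_k$, and $b_i-v$ has conditional law $\beta_k$. Keeping only the terms $(a_i+v)+(b_i-v)$ in the convolution, and using that the sums $a_i+b_i$ are distinct, we get
\begin{equation}\label{eq:count}
\E(\alpha_\ell*\beta_\ell)(Z)\ \ge\ n\,\E\big[\,|P_k|\,\alpha_\ell(a_i+v)\,\beta_\ell(b_i-v)\big].
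\end{equation}
We claim that each of the events
\[ |P_k|<2^{-k-2}n,\qquad \alpha_\ell(a_i+v)<\frac1{8Ln},\qquad \beta_\ell(b_i-v)<\frac1{8Ln} \]
has probability at most $1/4$. This suffices, since the right side of~\eqref{eq:count} is then at least $n\cdot\frac14\cdot2^{-k-2}n\cdot(8Ln)^{-2}=2^{-k-10}L^{-2}$.

The claim holds for the first event because there are at most $2^k$ cells. For the other two, note that $P_\ell\subset P_k$ and that the conditional mean of $\mu_{P_\ell}$ given $\mathbf y$ and $P_k$ is $\mu_{P_k}$. Hence $\E\sum_x\alpha_\ell(x)\log\alpha_k(x)=-\E H(\alpha_k)$, and likewise for $\beta$. Therefore
\[ \E D(\alpha_\ell\,\|\,\alpha_k)+\E D(\beta_\ell\,\|\,\beta_k)=h_k-h_\ell\le\tfrac1{32}, \]
where both terms on the left are nonnegative. The random set $S=\{x\in A+B\colon\alpha_\ell(x)<1/(8Ln)\}$ always has $\alpha_\ell(S)\le1/8$. By~\eqref{eq:pinsker} and Cauchy-Schwarz, the probability of the second event is
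\[ \E\,\alpha_k(S)\le\tfrac18+\sqrt{\tfrac12\E D(\alpha_\ell\,\|\,\alpha_k)}\le\tfrac14. \]
The third event is treated in the same way, with $B-B$ in place of $A+B$.
\end{proof}

The point is that the lower bound depends on $k$ alone, while the error in the upper bound depends on $\ell$ alone.

\begin{proof}[Proof of Proposition~\ref{prop:matching}(1)]
Let $k_0=0$ and $k_{j+1}=\lceil2^{22}L^5\,4^{k_j}\rceil$, and put $J=\lfloor64\log L\rfloor$. By~\eqref{eq:range}, there is some $0\le j\le J$ with $h_{k_j}-h_{k_{j+1}}\le1/32$. Lemmas~\ref{lem:upper} and~\ref{lem:lower}, with $k=k_j$ and $\ell=k_{j+1}$, give
\[ \rho(Z)\ge2^{-k-10}L^{-2}-\sqrt{L/\ell}\ge2^{-k-11}L^{-2}. \]
So we may take $c(L)=2^{-k_J-11}L^{-2}$. As $k_1=L^{O(1)}$ and $k_{j+1}\le8^{k_j}$ for $j\ge1$, this has the stated size.
\end{proof}

\begin{remark}
If $G$ is finite and $n\ge\ee|G|$ with $\ee\le1/2$, then the hypotheses of Proposition~\ref{prop:matching} hold with $L=1/\ee$. Taking a maximal matching, we see that this section also proves Green's removal lemma for the equation $a+b=c$, with Fox's bound.
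\end{remark}

\section{Polynomial bounds: Proof of Proposition~\ref{prop:matching}(2)}\label{sec:poly}

Take $\gamma$ from Lemma~\ref{lem:isolated}, and put $\theta=\gamma/(1+\gamma)$. We treat $X,Y,W$ as three separate classes of vertices. The \emph{degree} of a vertex is the number of triangles that use it in the corresponding coordinate. The following is a version of~\cite[Lemma 5]{FL17}.

\begin{lemma}\label{lem:degree}
Let $X,Y,W\subset\F_p^m$ and $M=p^m$. If $(X,Y,W)$ has $tM^2>0$ triangles, then some vertex has degree at least $t^{1-\theta}M/(36p)$.
\end{lemma}

\begin{proof}
Let $\sigma M$ be the largest degree, and let $d\ge0$ be the largest integer with $3(p^d-1)\sigma\le1/2$. Then $p^{-d}\le6p\sigma$. Choose $x_0,y_0\in\F_p^m$ and a linear map $\phi\colon\F_p^d\to\F_p^m$ uniformly and independently, and consider the subsets
\[ X^*=\phi^{-1}(X-x_0),\qquad Y^*=\phi^{-1}(Y-y_0),\qquad W^*=\phi^{-1}(W-x_0-y_0) \]
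of $\F_p^d$. Fix $u,v\in\F_p^d$. The pair $(x,y)=(x_0+\phi(u),y_0+\phi(v))$ is uniform and independent of $\phi$. So $(u,v,u+v)$ is a triangle of $(X^*,Y^*,W^*)$ with probability $t$. Condition on a value of $(x,y)$ for which this happens. Any other triangle meeting this one has one of the forms
\[ (u,\,v+e,\,u+v+e),\qquad (u+e,\,v,\,u+v+e),\qquad (u+e,\,v-e,\,u+v) \]
with $e\ne0$. As $\phi(e)$ is still uniform, each of these $3(p^d-1)$ triples is a triangle with probability at most $\sigma$. Hence $(u,v,u+v)$ is isolated with conditional probability at least $1/2$.

Summing over $u,v$ and using Lemma~\ref{lem:isolated}, we obtain $tp^{2d}/2\le3p^{(1-\gamma)d}$. Thus $t\le6(6p\sigma)^{1+\gamma}$, which gives $\sigma\ge t^{1-\theta}/(36p)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:matching}(2)]
Choose $M=p^m$ with $2Ln\le M\le2pLn$, and let $\pi\colon G\to\F_p^m$ be a uniformly random linear map. (We may replace $G$ by the span of $A\cup B$, so that it is finite.) Call $i$ \emph{good} if no other element of $A+B$ has the same image as $a_i+b_i$. Each $i$ is good with probability at least $1-Ln/M\ge1/2$, so we may fix $\pi$ with at least $n/2$ good indices. Put
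\[ X=\{\pi(a_i)\colon i\text{ good}\},\quad Y=\{\pi(b_i)\colon i\text{ good}\},\quad W=\{\pi(a_i+b_i)\colon i\text{ good}\}, \]
and let $tM^2$ be the number of triangles of $(X,Y,W)$. If $\pi(a_i)+\pi(b_j)\in W$, then $a_i+b_j\in Z$ by goodness. So at least $tM^2\ge tn^2$ pairs in $A\times B$ have their sum in $Z$, and it remains to bound $t$ from below.

If $i$ is good and $j\ne i$, then $a_j+b_i$, $a_i+b_j$ and $a_j+b_j$ all differ from $a_i+b_i$, and therefore so do their images. Hence no two of the triangles $(\pi(a_i),\pi(b_i),\pi(a_i+b_i))$ with $i$ good meet. Now repeatedly delete a vertex of largest degree until no triangle is left. This takes at least $n/2$ steps. If a step lowers the number of triangles from $\tau M^2$ to $\tau'M^2$, then concavity and Lemma~\ref{lem:degree} give
\[ \tau^\theta-(\tau')^\theta\ge\theta\tau^{\theta-1}(\tau-\tau')\ge\frac{\theta}{36pM}. \]
Adding up the steps, we find that $t^\theta\ge\theta n/(72pM)\ge\theta/(144p^2L)$. So we may take
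\[ c(L)=\left(\frac{\theta}{144p^2L}\right)^{1/\theta}=L^{-O_p(1)}. \qedhere \]
\end{proof}

\end{document}
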